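\documentclass{aa}
\usepackage{amsmath}
\usepackage{natbib}
\usepackage{txfonts}
\bibpunct{(}{)}{;}{a}{}{,}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Lyapunov spectrum of self-gravitating many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Dependence of the $k$-th exponent on $N/k$ and on relativistic
corrections}
\institute{}

\abstract{
Simulations of the gravitational $N$-body problem show that the largest
Lyapunov exponent increases slowly with $N$, and the increase has been
fitted with $\ln\ln N$ and with $\ln N$. We calculate the whole unstable
edge of the Lyapunov spectrum for $N$ stars at density $\rho$ that
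interact through independent impulsive encounters. For isotropic
encounters we prove that the $k$-th exponent satisfies
$\lambda_k^2=\frac12\pi^2G\rho\,[\log_2(N/k)+{\cal O}(\ln\ln(N/k))]$,
uniformly from $k=1$ up to a fixed fraction of $N$. Neither of the fitted
laws is therefore the asymptotic one in this model. The distribution of
the exponents has a Gaussian tail, and the sum of the positive exponents
is of order $N\sqrt{G\rho}$, without a logarithmic factor. The scaling
with $N/k$ persists when each star keeps its own velocity. Corrections to
the encounters of relative size $v^2/c^2$ change the leading coefficient
by ${\cal O}(v^2/c^2)$ and cannot stop the growth with $N$. These
statements are theorems about the encounter model. Their transfer to the
deterministic equations of motion is not proved.}

\keywords{chaos -- stars: kinematics and dynamics -- methods: analytical}

\maketitle

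\section{Introduction}

Two nearly identical star clusters separate exponentially in phase space
\citep{Miller64}, on a timescale shorter than the crossing time
$t_{\rm cr}$ \citep{KS91}. \citet{GHH93} traced this instability to
two-body encounters, which they treated as independent impulses. They
argued that the passing of errors from star to star makes the growth rate
proportional to $\ln\ln N/t_{\rm cr}$. \citet{HM02} measured the rate for
Plummer spheres with up to $2^{17}$ stars. They described it with
$\ln N$, but noted that their data fit both forms.

\citet{PZ22} returned to the question with converged and with
conventional integrations, and decided in favor of $\ln\ln N$. They also
integrated the first post-Newtonian equations of \citet{EIH38}. For
$v/c\ga0.002$ they reported weaker chaos than in the Newtonian case, with
a growth rate that hardly depends on $N$. \citet{APZ26} have since
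extended the measurements to softened galaxy models with $4\times10^7$
particles. They summarize the earlier unsoftened results with yet another
fit, a Lyapunov time $\propto N^{-0.065}$.

These studies concern the largest exponent, $\lambda_1$, which describes
one direction out of $6N$. It does not say how many directions are almost
as unstable, or how fast the system as a whole loses information. For
that one needs the spectrum $\lambda_1\ge\lambda_2\ge\dots$, about which
much less is known. \citet{Miller99} counted the instantaneously unstable
directions for $N=100$, and \citet{KM17} computed spectra of small
one-dimensional systems. \citet{DCT24} found for three bodies that
relativistic terms can lower $\lambda_1$ while raising other exponents.
Outside stellar dynamics, \citet{vZ98} obtained $\lambda_1$ for a dilute
gas from the spreading of perturbations between particles. \citet{Tak11}
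found that globally coupled dissipative systems have a flat spectrum with
${\cal O}(\ln N)$ exceptional exponents at each end. We know of no
published calculation of the spectrum of a three-dimensional stellar
system at large $N$.

We consider three questions: 1) how $\lambda_k$ depends on $k$ and $N$,
2) how the sum of the positive exponents scales, and 3) whether weak
relativistic corrections can alter either answer. We adopt the
independent encounters of \citet{GHH93} as our model, follow the
perturbations of all $N$ stars, and make no further approximation. The
model and the method are described in Sect.~\ref{sec:methods}, the
results in Sect.~\ref{sec:results}, and their limitations in
Sect.~\ref{sec:discussion}. The proofs are given in the appendices. No
simulations were performed for this work.

\section{Methods}\label{sec:methods}

\subsection{Impulsive encounters}

We consider $N$ stars of mass $m$ at uniform mass density $\rho$. Star $i$
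carries an infinitesimal displacement $\xi_i\in\mathbb{R}^3$ and a
velocity perturbation $\eta_i\in\mathbb{R}^3$. Between encounters,
\begin{equation}
\dot\xi_i=\eta_i,\qquad \dot\eta_i=0. \label{eq:free}
\end{equation}
An encounter with star $j$ at relative velocity $\vec u$ and impact vector
$\vec p\perp\vec u$ changes the velocity of star $i$ by
$-2Gm\vec p/(up^2)$. The perturbation shifts $\vec p$ by the part of
$\xi_i-\xi_j$ perpendicular to $\vec u$. Differentiation gives
\begin{equation}
\Delta\eta_i=-\Delta\eta_j=\kappa\,Q_0(\xi_i-\xi_j),\qquad
\kappa=\frac{2Gm}{up^2},
\end{equation}
where $Q_0=e_1e_1^T-e_2e_2^T$, $e_1=\vec p/p$, and
$e_2=\vec u\times e_1/u$. A rotation of $\vec p$ by $90^\circ$ about
$\vec u$ reverses the sign of $Q_0$. The length $|Q_0x|$ equals that of
the part of $x$ perpendicular to $\vec u$.

A star has encounters with impact parameter below $p$ at the rate
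$(\rho/m)\pi p^2u=2\pi G\rho/\kappa$, in which $u$ has canceled. Each
pair therefore has encounters of strength $\kappa$ at the rate
\begin{equation}
\frac{\omega^2}{N}\,\frac{{\rm d}\kappa}{\kappa^2},\qquad
\omega^2=2\pi G\rho,\qquad \kappa_-\le\kappa\le\kappa_+ .
\label{eq:rate}
\end{equation}
In the model, these encounters form independent Poisson processes. In a
virialized system of size $R$, the impact parameter ranges from $R$ down
to the value $p_{90}\sim R/N$ for a right-angle deflection. This gives
$\kappa_-\sim\omega/N$ and $\kappa_+\sim\omega N$, which we call the
natural cutoffs.

\subsection{Three versions of the model}\label{sec:models}

To treat several cases at once, we write the jumps as
\begin{equation}
\Delta\eta_i=\kappa P_{ij}(\xi_i-\xi_j),\qquad
\Delta\eta_j=\kappa P_{ji}(\xi_j-\xi_i). \label{eq:kick}
\end{equation}
The pair of $3\times3$ matrices $(P_{ij},P_{ji})$ is drawn independently
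at each encounter, and $P_{ii}=0$. We denote expectation by $\E$, and
Euclidean and operator norms by $|\cdot|$. We require the following.
\begin{enumerate}
\item[(a)] $|P_{ij}|\le4$, and the distribution of $(P_{ij},P_{ji})$ is
unchanged when both matrices change sign.
\item[(b)] There are constants $0<g_-\le g_+\le4$ such that, for every
star $i$ and every vector $x$,
\begin{equation}
g_-|x|\le\frac1N\sum_j\E|P_{ij}x|\le g_+|x|,
\end{equation}
and the same holds with $P_{ji}$ in place of $P_{ij}$.
\item[(c)] All velocity jumps lie in a subspace
${\cal Y}\subset\mathbb{R}^{3N}$ of codimension at most four, and for
every $\xi\in{\cal Y}$,
\begin{equation}
\sum_i|\xi_i|\le\frac{C_0}{N}\sum_{i,j}\E|P_{ij}(\xi_i-\xi_j)|.
\end{equation}
\end{enumerate}
Condition (c) removes neutral modes, such as a translation of the whole
system. The space ${\cal Y}\times{\cal Y}$ is invariant. The motion in the
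quotient is free, and adds only zeros to the spectrum.

We use three versions, for which these conditions are checked in
Appendix~\ref{app:models}.

In the \emph{isotropic model}, $P_{ij}=P_{ji}=Q_0$ with a uniformly random
orientation. Then $g_\pm=\pi/4$, up to a factor $1-1/N$.

In the \emph{fixed-velocity model}, star $i$ keeps a velocity $\vec v_i$,
so that $\vec u=\vec v_i-\vec v_j$ and only the azimuth of $\vec p$ is
random. The velocities are distinct, are bounded by $v_0$, and are not
concentrated near a line. By the latter we mean that a fraction $f>0$ of
all triples span a triangle of area at least $fv_0^2$. Then $g_+=1$, and
$g_-$ and $C_0$ depend only on $f$.

In the \emph{corrected model}, $P_{ij}=M_i^{-1}Q$ and $P_{ji}=M_j^{-1}Q$.
Here $M_i$ is a fixed symmetric inertia tensor. The random matrix $Q$ has
a sign-symmetric distribution that may depend on the pair, and
\begin{equation}
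|M_i-I|\le\epsilon,\qquad |Q-Q_0|\le\epsilon,\qquad \epsilon\le0.1,
\label{eq:eps}
\end{equation}
with $Q_0$ isotropic. Then $g_\pm=\pi/4\pm3\epsilon$, up to a factor
$1-1/N$. We use this version for relativistic systems.

\subsection{Measuring the Lyapunov spectrum}\label{sec:measure}

We collect $k$ independent perturbations from ${\cal Y}\times{\cal Y}$ as
the columns of a $6N\times k$ matrix $A$, which we call a frame. By the
multiplicative ergodic theorem \citep{Ose68}, for almost every initial
frame the $k$-volume spanned by the columns obeys
\begin{equation}
\lim_{t\to\infty}\frac1t\ln{\rm Vol}\,A(t)=S_k\equiv
\lambda_1+\dots+\lambda_k \label{eq:oseledets}
\end{equation}
with probability one. The usual way to evaluate $S_k$ is to average the
instantaneous growth rate of the volume over the stationary distribution
of the subspace \citep[e.g.,][]{Bax86}. That distribution is unknown
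here. We avoid it by constructing an equivalent volume that has nearly the
same mean growth rate for \emph{every} subspace.

We set $\omega=1$ and
\begin{equation}
L=\ln\frac Nk,\qquad \theta=\frac{\ln2}{L},\qquad q=1-\theta,\qquad
\Lambda^2=\frac g\theta, \label{eq:par}
\end{equation}
where $g$ is $g_+$ or $g_-$. Let $\Xi_i$ and $V_i$ be the $3\times k$
position and velocity blocks of star $i$ in $A$. The amplitude of the
star is
\begin{equation}
\nu_i=\avg{|r_i|},\qquad r_i=n^T(\Xi_i+sV_i/\Lambda). \label{eq:nu}
\end{equation}
The brackets average over a uniformly distributed unit vector $n$, and
over $s\ge0$ with weight $e^{-s}$. Thus $\nu_i$ measures the displacement
that the star would have over the next Lyapunov time. With a small floor
$b>0$, we define
\begin{align}
\Psi(A)&=\sum_i\phi(\nu_i),\qquad \phi(\nu)=(\nu^2+b^2)^{q/2},\\
F(A)&=\min_{B}\,\bigl[\Psi(AB)-\ln|\det B|\bigr], \label{eq:F}
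\end{align}
where $B$ runs over the invertible $k\times k$ matrices. The function $F$
replaces $\ln{\rm Vol}$. The minimization is a variant of the change of
basis of \citet{Lewis78} for subspaces of $L_p$
\citep[see also][]{SZ01,CP15}. In the optimal basis the amplitudes are
bounded by a constant, and their weights $\nu_i\phi'(\nu_i)$ add up to
$k$.

The choice of $\theta$ has a simple motivation. A star with displacement
$x$ has encounters that produce an amplitude $y$ at the rate
$(gx/\Lambda)\,{\rm d}y/y^2$. Both stars receive this amplitude. For the
star itself it matters when $y>x$, and for its partner when $y$ exceeds
the typical value $k/N$. Kicks with $y>1$ affect only a few of the $k$
directions, and count for little. The gain in $\Psi$ is then about
\begin{equation}
\frac{gx}{\Lambda}\left(\int_x^1+\int_{k/N}^1\right)y^{q-2}\,{\rm d}y
=\frac{gx}{\Lambda\theta}\left[x^{-\theta}+(N/k)^\theta-2\right].
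\end{equation}
This equals $\Lambda x^q$ at every $x$ when $(N/k)^\theta=2$ and
$\Lambda^2=g/\theta$. The base of the logarithm in our result thus
reflects the two participants in an encounter. Appendix~\ref{app:proof}
replaces this sketch with a proof.

\section{Results}\label{sec:results}

\subsection{The spectrum of large-$N$ Newtonian systems}

\stmt{Theorem.} \emph{Assume (a)--(c). There are constants $L_0$ and $C$,
which depend only on $g_-$ and $C_0$, with the following property. If
$k\ge1$, $L=\ln(N/k)\ge L_0$, and the cutoffs are positive and finite with}
\begin{equation}
\frac{\kappa_-}{\omega}\le\frac{L^2k}{N},\qquad
\frac{\kappa_+}{\omega}\ge\frac{N}{L^2k}, \label{eq:cut}
\end{equation}
\emph{then}
\begin{equation}
g_-(L-C\ln L)\le\frac{\lambda_k^2\ln2}{\omega^2}\le g_+(L+C\ln L),
\label{eq:main}
\end{equation}
\emph{and $\lambda_k>0$. The same bounds hold for $S_k/k$.}
\medskip

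For large $N$, the natural cutoffs satisfy Eq.~(\ref{eq:cut}) for all
admissible $k$, and we adopt them from here on. In the isotropic model
the two bounds have the same leading term, and
\begin{equation}
\lambda_k^2=\frac{\pi^2}{2}\,G\rho\left[\log_2\frac Nk
+{\cal O}\left(\ln\ln\frac Nk\right)\right]. \label{eq:law}
\end{equation}
There is no free parameter in the leading term. The case $k=1$ grows
faster than $\ln\ln N$ and more slowly than $\ln N$. More generally,
\begin{equation}
\lambda_k/\lambda_1\to\sqrt{1-a}\qquad
\mbox{for } k=N^{a+o(1)},\quad 0\le a<1.
\end{equation}
To leading order, the $k$-th exponent of $N$ stars is the largest
exponent of $N/k$ stars at the same density.

Let ${\cal N}(\lambda)$ be the number of exponents larger than $\lambda$.
Applying Eq.~(\ref{eq:law}) to $k={\cal N}$ and $k={\cal N}+1$ gives, for
$C\omega\le\lambda<\lambda_1$,
\begin{equation}
{\cal N}(\lambda)=N\exp\left[-\frac{2\ln2}{\pi^2}\frac{\lambda^2}{G\rho}
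+{\cal O}\left(\ln\frac\lambda\omega\right)\right]. \label{eq:tail}
\end{equation}
The exponents thus have a Gaussian tail, and $\lambda_1$ is the point at
which this tail runs out of directions. For example, $N^{3/4+o(1)}$
directions grow at more than half the maximum rate. This differs from the
narrow band of exceptional exponents found by \citet{Tak11}.

In a deterministic system, the sum $h$ of the positive exponents gives
the Kolmogorov--Sinai entropy \citep{Pesin77}. With
$k=\lfloor Ne^{-L_0}\rfloor$ we have $S_k\le h\le S_k+6N\lambda_k$. For
large $N$ the theorem then yields
\begin{equation}
C^{-1}N\sqrt{G\rho}\le h\le CN\sqrt{G\rho}. \label{eq:ks}
\end{equation}
Information is lost at a rate per star that stays bounded, even though
$\lambda_1$ diverges with $N$.

None of these scalings relies on drawing a new direction for each
encounter. In the fixed-velocity model, Eq.~(\ref{eq:main}) shows that
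$\lambda_k^2$ lies between two constant multiples of $G\rho\ln(N/k)$, and
Eq.~(\ref{eq:ks}) holds as well. We do not determine the exact
coefficient for that model. It is at most $4/\pi$ times that in
Eq.~(\ref{eq:law}).

\subsection{The spectrum of large-$N$ relativistic systems}

Applying the theorem to the corrected and the isotropic models gives
\begin{equation}
\frac{\lambda_k^{\rm corrected}}{\lambda_k^{\rm isotropic}}
=1+{\cal O}(\epsilon)+{\cal O}\left(\frac{\ln L}{L}\right),
\label{eq:rel}
\end{equation}
with constants that are independent of $N$ and $k$. This holds for every
correction that satisfies Eq.~(\ref{eq:eps}), regardless of its form.

The value of $\epsilon$ is a physical input. To first order in $G$, two
bodies with relative Lorentz factor $\Gamma$ exchange the momentum
\begin{equation}
\frac{2Gm^2}{pc}\,\frac{2\Gamma^2-1}{\sqrt{\Gamma^2-1}}
\end{equation}
along the impact vector \citep{West85,Dam16}. The dependence on $\vec p$
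is the Newtonian one, so the $\kappa^{-2}$ distribution and the sign
symmetry survive. The amplitude, the encounter rate, and the
transformation to the cluster frame change by relative amounts
${\cal O}(v^2/c^2)$. A change in the rate is equivalent to a rescaling of
$Q$ and of the cutoffs. The inertia tensor is
$M_i=\gamma_i(I+\gamma_i^2\vec v_i\vec v_i^T/c^2)$, with $\gamma_i$ the
Lorentz factor of the star. The cross terms of \citet{EIH38} rescale the
force of a close pair by an amount of order the cluster potential divided
by $c^2$. By the virial theorem, this is also ${\cal O}(v^2/c^2)$.

Hence $\epsilon={\cal O}(v^2/c^2)$, with or without the cross terms. At
$v/c=0.01$, the leading coefficient of every exponent covered by the
theorem changes by a fraction of order $10^{-4}$, and the growth with $N$
continues. A growth rate that levels off, as reported by \citet{PZ22},
therefore cannot be the large-$N$ behavior of independent encounters with
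such corrections. The last term in Eq.~(\ref{eq:rel}) need not be small
at the $N\la10^3$ of their relativistic runs, so the theorem does not
test those measurements directly.

\section{Discussion}\label{sec:discussion}

\subsection{Origin of the double logarithm}

The following argument is heuristic. Every logarithmic interval of
$\kappa$ contributes equally to the mean kick. Over a time $\tau$, one
generation of encounters therefore multiplies the summed displacement by
about $G\rho\tau^2\ln N$. The corresponding growth rate is
$\tau^{-1}\ln(G\rho\tau^2\ln N)$. If $\tau$ is fixed at $t_{\rm cr}$, this
gives $\ln\ln N/t_{\rm cr}$. The same double logarithm appears in the
exactly solvable model with discrete generations of \citet{BDMM06}.

Stars, however, pass on their errors continuously. The fastest chains
have $\tau\sim(G\rho\ln N)^{-1/2}$, which leads to the square root. A
factor $\sqrt{\ln N}$ enters for a related reason in the upper bound of
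\citet{LP17} on the separation of softened orbits from mean-field orbits.

\subsection{Comparison with published simulations}

In Table~\ref{tab:hm} we convert the growth rates of \citet{HM02} into
the density that Eq.~(\ref{eq:law}) would require if its error term were
dropped. This density stays between 0.50 and 0.62 over a factor of 1024
in $N$. It lies between the mean density within the half-mass radius of
their Plummer model, 0.26, and the central density, 1.17. Furthermore,
the local slope ${\rm d}\ln\lambda_1/{\rm d}\ln N=1/(2\ln N)$ equals the
value 0.065 quoted by \citet{APZ26} at $N\simeq2000$, inside the
simulated range.

\begin{table}
\caption{Growth rates $\mu$ from Table~1 of \citet{HM02}, and
$\rho_{\rm eff}=2\mu^2/(\pi^2\log_2N)$, in $N$-body units.}
\label{tab:hm}
\centering
\begin{tabular}{rcc|rcc}
\hline
$\log_2N$ & $\mu$ & $\rho_{\rm eff}$ & $\log_2N$ & $\mu$ &
$\rho_{\rm eff}$\\
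\hline
7  & 4.41 & 0.56 & 13 & 5.86 & 0.54\\
8  & 4.93 & 0.62 & 14 & 5.92 & 0.51\\
9  & 4.89 & 0.54 & 15 & 6.28 & 0.53\\
10 & 5.04 & 0.51 & 16 & 6.42 & 0.52\\
11 & 5.26 & 0.51 & 17 & 6.99 & 0.58\\
12 & 5.43 & 0.50 &    &      &     \\
\hline
\end{tabular}
\end{table}

These are consistency checks only. The simulated systems are not
homogeneous, and we have not evaluated the constants in the error term.
The spectrum offers a further test that needs only one large value of
$N$: a plot of $\lambda_k^2$ against $\log_2k$ should approach a straight
line of slope $-\pi^2G\rho/2$.

\subsection{Validity of the encounter model}

The impulse approximation fails for very distant and for very close
encounters, but the result depends on neither. According to
Eq.~(\ref{eq:cut}), it suffices to keep
$p_{90}L\sqrt k\la p\la R/(L\sqrt k)$. All these encounters are weak, and
all are brief compared with $1/\lambda_k$. The terms that we omitted by
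not varying $\vec u$ are small by the ratio of these two times.

If softening on a length $\ell$ is represented by lowering $\kappa_+$,
then $\kappa_+/\omega\sim R^2/(N\ell^2)$. The theorem continues to apply
to $k\ga N^2\ell^2/R^2$, so softening first affects the top of the
spectrum. The combination $N\ell^2$ also governs the measurements of
\citet{APZ26}. The theorem makes no statement for $N\ell^2\ga R^2$.

The model leaves out density gradients, the smooth tidal field, and bound
subsystems. Its main assumption is that encounters are independent of
each other and of the perturbation. We have not derived this from
Newton's equations. Even the mean-field limit of unsoftened gravity has
only just been established, for a short time interval \citep{HL26},
whereas Lyapunov exponents concern long times.

\section{Conclusions}

We have determined the unstable edge of the Lyapunov spectrum of $N$ stars
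that interact through independent impulsive encounters. Within this
model, we find the following.
\begin{enumerate}
\item For isotropic encounters,
$\lambda_k^2\simeq\frac12\pi^2G\rho\log_2(N/k)$. The relative error is
${\cal O}(\ln L/L)$ with $L=\ln(N/k)$, uniformly in $k$ and $N$.
\item The laws $\ln\ln N$ and $\ln N$ for the largest exponent are both
excluded at large $N$.
\item The number of directions that grow faster than $\lambda$ decreases
as a Gaussian in $\lambda$.
\item The sum of the positive exponents is of order $N\sqrt{G\rho}$.
\item The scaling of $\lambda_k$ and of this sum is unchanged when the
stars keep their velocities.
\item Corrections of relative size $v^2/c^2$ change the leading
coefficient by ${\cal O}(v^2/c^2)$, and do not remove the dependence on
$N$.
\end{enumerate}

\begin{appendix}

\section{Proof of the theorem}\label{app:proof}

\subsection{Notation}

We set $\omega=1$ and $\delta=\ln L/L$, and take $L_0$ sufficiently large.
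The letter $C$ denotes constants that depend only on $g_-$ and $C_0$, and
may change from line to line. We use Eq.~(\ref{eq:par}) with one of two
choices:
\begin{align}
&\mbox{upper bound:} && g=g_+, && b=k/(NL); \label{eq:up}\\
&\mbox{lower bound:} && g=g_-, && b=L^2k/N. \label{eq:low}
\end{align}
In both cases $b<1$, $b^{-\theta}=2+{\cal O}(\delta)\le3$, and
$L/C\le\Lambda^2\le CL$.

We write $\tn=(\nu^2+b^2)^{1/2}$, $\alpha=\nu/\tn$, and
$\chi=\nu\phi'(\nu)$, with a subscript $i$ when $\nu=\nu_i$. Direct
differentiation gives
\begin{equation}
\phi'=q\alpha\tn^{-\theta}\le3\alpha,\qquad |\phi''|\le3/\tn,\qquad
\chi=q\alpha^2\tn^q. \label{eq:phi}
\end{equation}
In particular, $\chi$ and $\chi/\nu^q=q\alpha^{2-q}$ increase with $\nu$.

For a $3\times k$ matrix $W$, let $\|W\|=\avg{|n^TW|}$, and put
$x_i=\|\Xi_i\|$ and $X=\sum_ix_i$. If $\gamma$ is a standard Gaussian
vector in $\mathbb{R}^k$, then $\|W\|=\sqrt{\pi/8}\,\E|W\gamma|$.
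Averaging over $\gamma$ shows that the inequalities in (a)--(c) remain
true for blocks of a frame, with $\|\cdot\|$ in place of $|\cdot|$.

Both $\|W\|$ and $\nu_i$ are norms on matrices with at most six rows, and
both are invariant under rotations of $\mathbb{R}^k$. They can therefore
be evaluated on matrices with at most six columns. By equivalence of norms
in fixed dimension, they are comparable to the operator norms of $W$ and
of the stacked block $(\Xi_i;V_i/\Lambda)$, with constants independent of
$k$. In particular, $x_i\le C\nu_i$.

\subsection{Balanced frames}

The minimum in Eq.~(\ref{eq:F}) is attained, because $\Psi(AB)$ is at
least a positive multiple of $|B|^q$ and $-\ln|\det B|$ diverges at
singular $B$. By definition, $F(AB)=F(A)+\ln|\det B|$. Hence
$F-\ln{\rm Vol}$ depends only on the subspace. Evaluating it on
orthonormal frames shows that it is bounded for fixed $N$ and $k$.

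We call $A$ \emph{balanced} if the minimum is attained at $B=I$. Every
subspace has a balanced frame. By rotational invariance it suffices to
consider $B=e^H$ with $H$ symmetric, and we write
\begin{equation}
{\cal G}(A,H)=\Psi(Ae^H)-{\rm tr}\,H.
\end{equation}

\stmt{Lemma 1.} \emph{Let $A$ be balanced. Then $\sum_i\chi_i=k$ and
$\chi_i\le6$. If $H$ is symmetric with eigenvalues $h_\beta$, there are
numbers $\pi_{i\beta}\ge0$ with $\sum_\beta\pi_{i\beta}=1$ and
$\sum_i\chi_i\pi_{i\beta}=1$, such that}
\begin{equation}
\phi(\nu_i(Ae^H))\ge\phi(\nu_i)+\chi_i\sum_\beta\pi_{i\beta}\,
\frac{e^{qh_\beta}-1}{q}. \label{eq:convex}
\end{equation}

\prf Stars with $\nu_i=0$ have $\chi_i=0$ and can be ignored. For the
others, the $k\times k$ matrix $\Theta_i=\avg{r_i^Tr_i/|r_i|}/\nu_i$ is
positive semidefinite, with trace one and rank at most six. Stationarity
of ${\cal G}$ at $H=0$ gives $\sum_i\chi_i\Theta_i=I$. The trace of this
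identity is $\sum_i\chi_i=k$. It also implies $\chi_i\Theta_i\le I$, so
that $\chi_i\le6$.

Let $\pi_{i\beta}$ be the diagonal elements of $\Theta_i$ in an eigenbasis
of $H$. By concavity of the square root,
$|re^H|\ge\sum_\beta r_\beta^2e^{h_\beta}/|r|$ for every row vector $r$.
Thus $\nu_i(Ae^H)\ge\sigma\nu_i$ with
$\sigma=\sum_\beta\pi_{i\beta}e^{h_\beta}$. Because $\chi/\nu^q$
increases, for every $\sigma>0$,
\begin{equation*}
\phi(\sigma\nu)-\phi(\nu)=\int_1^\sigma\chi(t\nu)\,\frac{{\rm d}t}{t}
\ge\chi(\nu)\,\frac{\sigma^q-1}{q}.
\end{equation*}
Finally, $\sigma^q\ge\sum_\beta\pi_{i\beta}e^{qh_\beta}$ by concavity.
\eop

Summing Eq.~(\ref{eq:convex}) over the stars gives
\begin{equation}
{\cal G}(A,H)-F(A)\ge\sum_\beta\left(\frac{e^{qh_\beta}-1}{q}
-h_\beta\right). \label{eq:strict}
\end{equation}
The right-hand side is positive for $H\ne0$, and is at least $|H|^2/8$
for $|H|\le1$. The balanced frame is thus unique up to a rotation. From
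Lemma~1, Eq.~(\ref{eq:phi}), and $\tn\le\alpha^2\tn+b$, we also obtain
\begin{equation}
\tn_i\le C,\qquad \sum_i\alpha_i^2\tn_i\le Ck,\qquad
\sum_i\tn_i\le Ck+Nb. \label{eq:sums}
\end{equation}

\subsection{Effect of one encounter}

Let $A$ be balanced, and let $A'$ result from an encounter between $i$
and $j$. We put $W=\Xi_i-\Xi_j$ and $d=d_{ij}=\|W\|\le C$. If $d=0$,
nothing changes. Otherwise, we measure the kick by $y=\kappa d/\Lambda$,
so that
\begin{equation}
r_i'=r_i+yz,\qquad z=s\,n^TP_{ij}W/d, \label{eq:z}
\end{equation}
and similarly for $j$. Here $|z|\le Cs$ and
$\zeta\equiv\avg{|z|}=\|P_{ij}W\|/d\le4$. In terms of $y$, the rate in
Eq.~(\ref{eq:rate}) is
\begin{equation}
\frac{d}{N\Lambda}\,\frac{{\rm d}y}{y^2},\qquad y_-\le y\le y_+,\qquad
y_\pm=\kappa_\pm d/\Lambda. \label{eq:yrate}
\end{equation}

\stmt{Lemma 2.} \emph{Let $\Delta F=F(A')-F(A)$ and
$\Delta\Psi=\Psi(A')-\Psi(A)$. There is a constant $y_0\in(0,1)$ such
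that}
\begin{enumerate}
\item[(i)] $\Delta\Psi-Cy^2\le\Delta F\le\Delta\Psi$ \emph{if}
$y\le y_0$;
\item[(ii)] $\Delta F\le C+3\ln(1+y)$ \emph{for all} $y$;
\item[(iii)] $\Delta F\ge-C-3\ln(1+Cy/d)$ \emph{for all} $y$;
\item[(iv)] $\Delta F\ge-C$ \emph{if} $\chi_i+\chi_j\le1/2$.
\end{enumerate}

\prf (i) The upper bound follows by taking $B=I$. For the lower bound,
let $D(H)=\Psi(A'e^H)-\Psi(Ae^H)$, which involves only stars $i$ and $j$.
We first show that
\begin{equation}
|D(H)-D(0)|\le Cy|H|\qquad\mbox{for }|H|\le1. \label{eq:D}
\end{equation}
Along the ray $tH$, $0\le t\le1$, the derivative of the term of one star
is $\phi'(\nu)\avg{J(r)}$. Here $J(r)=rHr^T/|r|$, and $r$ and $\nu$ are
evaluated in the transformed frame. The function $J$ obeys
$|J(r)|\le|H||r|$ and has Lipschitz constant $3|H|$. The derivatives for
the two frames, with amplitudes $\nu_a\le\nu_b$ and rows $r_a$ and $r_b$,
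therefore differ by at most
\begin{equation*}
9|H|\avg{|r_b-r_a|}+|\phi'(\nu_b)-\phi'(\nu_a)|\,\nu_a|H|.
\end{equation*}
We have $\nu_b-\nu_a\le\avg{|r_b-r_a|}\le Cy$, and
$\nu_a|\phi''|\le3$ on $[\nu_a,\nu_b]$. This proves Eq.~(\ref{eq:D}).

Together with Eq.~(\ref{eq:strict}), it gives, for $|H|\le1$,
\begin{equation}
{\cal G}(A',H)-{\cal G}(A',0)\ge|H|^2/8-Cy|H|\ge-Cy^2. \label{eq:quad}
\end{equation}
For $y\le y_0$ with $y_0$ small, the middle expression is positive at
$|H|=1$. Moreover, ${\cal G}(A',tH)$ is convex in $t$. Indeed,
$|re^{tH}|$ is log-convex, averages of log-convex functions are
log-convex, and $\phi(e^x)$ is convex and increasing. The minimum
therefore lies in $|H|\le1$. Since ${\cal G}(A',0)=F(A)+\Delta\Psi$,
statement (i) follows.

(ii) Let $B$ contract the row space of $W$, which has dimension at most
three, by the factor $1+y$, and leave its orthogonal complement fixed.
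Then $|rB|\le|r|$ and $zB=z/(1+y)$. The amplitudes of $i$ and $j$ in $A'B$
exceed those in $A$ by at most 4, and no other amplitude increases. Hence
$\Psi(A'B)\le\Psi(A)+24$, while $-\ln\det B\le3\ln(1+y)$.

(iii) Choose $B$ such that $A'B$ is balanced. The frame $AB$ is obtained
from it by the opposite kick. By Eq.~(\ref{eq:sums}), the size of that
kick is at most $C\kappa/\Lambda=Cy/d$. Now apply (ii).

(iv) Drop the positive terms of $i$ and $j$ from ${\cal G}(A',H)$, and
apply Eq.~(\ref{eq:convex}) to the other stars. With
$c_\beta=1-\chi_i\pi_{i\beta}-\chi_j\pi_{j\beta}\in[1/2,1]$, this gives
\begin{equation*}
{\cal G}(A',H)\ge F(A)-C+\sum_\beta\left(c_\beta\,
\frac{e^{qh_\beta}-1}{q}-h_\beta\right).
\end{equation*}
Each term in the sum is at least
$(1-c_\beta+\ln c_\beta)/q\ge-(1-c_\beta)/q$, and
$\sum_\beta(1-c_\beta)\le1/2$. \eop

\subsection{Average over weak encounters}

We define the weights
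\begin{equation}
w_i=\max(\tn_i^{-\theta}-1,\,0).
\end{equation}
By Eq.~(\ref{eq:sums}), they satisfy
\begin{equation}
\tn_i^{-\theta}\le w_i+1\le\tn_i^{-\theta}+C\theta,\qquad
w_i\le b^{-\theta}-1\le1+C\delta. \label{eq:w}
\end{equation}
Let $\psi(y)=\E[\phi(\nu_i')-\phi(\nu_i)]$, where the average is over
$P_{ij}$. Let $I_{ij}$ be the integral of $\psi(y)/y^2$ over the part of
$[y_-,y_+]$ below $y_0$.

\stmt{Lemma 3.} \emph{We have
$-C\le I_{ij}\le w_i\,\E\zeta/\theta+C$. If $y_-\le b$ and
$y_+\ge L^{-4}$, then also $I_{ij}\ge w_i\,\E\zeta/\theta-C\ln L$.}

\prf We drop the index $i$. The result follows from two estimates:
\begin{align}
|\psi(y)|&\le Cy^{3/2}\tn^{-1/2} && (y\le\tn), \label{eq:small}\\
|\psi(y)-y^q\,\E\zeta^q|&\le2\tn^q && (\mbox{all }y). \label{eq:large}
\end{align}
For the second, $|\nu'-y\zeta|\le\nu$ implies $|\tn'-y\zeta|\le\tn$.
Hence $|\tn'^q-(y\zeta)^q|\le\tn^q$, which gives Eq.~(\ref{eq:large}).

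For $\tn/8<y\le\tn$, Eq.~(\ref{eq:small}) follows from $\phi'\le3$. For
$y\le\tn/8$ we have $|\nu'-\nu|\le4y\le\tn/2$, and Taylor's theorem gives
\begin{equation}
\psi(y)=\phi'(\nu)\,\E(\nu'-\nu)+{\cal O}(y^2/\tn). \label{eq:taylor}
\end{equation}
The first term vanishes if $\nu=0$. Otherwise, we use
\begin{align*}
0\le\tfrac12\bigl(|r+yz|+|r-yz|\bigr)-|r|
&\le(|r|^2+y^2|z|^2)^{1/2}-|r|\\
&\le(y|z|)^{3/2}|r|^{-1/2}.
\end{align*}
By the sign symmetry in (a),
$0\le\E(\nu'-\nu)\le Cy^{3/2}\avg{s^{3/2}|r|^{-1/2}}$.

To bound this average, choose a unit vector $e\in\mathbb{R}^k$ such that
$a=\Xi e$ and $a'=Ve/\Lambda$ obey $|a|+|a'|\ge\nu/C$. Then
$|r|\ge|n\cdot(a+sa')|$, and the average of $|r|^{-1/2}$ over $n$ is at
most $2|a+sa'|^{-1/2}$. One Cartesian component of $a+sa'$ is a linear
function of $s$ with a coefficient of size at least $\nu/C$. An inverse
square root is locally integrable, so integration against $s^{3/2}e^{-s}$
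gives $\avg{s^{3/2}|r|^{-1/2}}\le C\nu^{-1/2}$. With
$\phi'\le3\nu/\tn$, Eq.~(\ref{eq:taylor}) now yields
Eq.~(\ref{eq:small}).

We integrate Eqs.~(\ref{eq:small}) and (\ref{eq:large}) against
${\rm d}y/y^2$, below and above $\tn$ respectively. Both right-hand sides
contribute ${\cal O}(1)$. Thus
\begin{equation*}
I_{ij}=\E\zeta^q\int_{\max(\tn,y_-)}^{\min(y_0,y_+)}y^{-1-\theta}\,
{\rm d}y+{\cal O}(1),
\end{equation*}
where the integral is zero if its range is empty. The integral lies
between 0 and $w/\theta$. Under the additional assumptions it is at least
$w/\theta-C\ln L$. Finally, $|\zeta^q-\zeta|\le C\theta$ for
$0\le\zeta\le4$. \eop

\subsection{The mean growth rate of $F$}

During free flight,
\begin{equation*}
\nu_i(t)=e^{\Lambda t}\int_{\Lambda t}^\infty e^{-s}\,
\|\Xi_i(0)+sV_i(0)/\Lambda\|\,{\rm d}s,
\end{equation*}
so that $\dot\nu_i=\Lambda(\nu_i-x_i)$. Since
$|\dot\nu_i|\le C\Lambda\nu_i$ in every basis, a scalar rescaling of $B$
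shows that $F$ is Lipschitz in time. Wherever it is differentiable, its
derivative equals that of the minimized expression at the fixed
minimizer. In the balanced frame, Lemma~1 then gives
\begin{equation}
\dot F=\Lambda(k-U),\qquad U=\sum_i\phi'(\nu_i)\,x_i\le Ck.
\label{eq:flight}
\end{equation}

Let ${\cal D}$ be the sum of Eq.~(\ref{eq:flight}) and the mean rate of
change of $F$ by encounters. It depends only on the subspace. The total
encounter rate is finite and the jumps of $F$ are bounded, so
\begin{equation}
\E F(A(t))=F(A(0))+\E\int_0^t{\cal D}\,{\rm d}t'. \label{eq:dynkin}
\end{equation}
To estimate ${\cal D}$ we introduce
\begin{equation}
\bar d_{ij}=\E\|P_{ij}(\Xi_i-\Xi_j)\|,\qquad
T=\frac1N\sum_{i,j}\bar d_{ij}\,w_i,
\end{equation}
and note that $\bar d_{ij}=d_{ij}\,\E\zeta$ and
$N^{-1}\sum_{i,j}d_{ij}\le2X$.

For an upper bound, we integrate Lemma~2(i) and (ii) with the rate in
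Eq.~(\ref{eq:yrate}), and use Lemma~3. The main term is
$T/(\Lambda\theta)=\Lambda T/g$. The other terms contribute at most
$Cd_{ij}/(N\Lambda)$ per pair. Therefore
\begin{equation}
{\cal D}/\Lambda\le k-U+T/g+CX/L. \label{eq:Dup}
\end{equation}

For a lower bound we adopt Eq.~(\ref{eq:low}), and treat weak and strong
kicks separately.

\emph{Kicks with $y\le y_0$.} Equation~(\ref{eq:cut}) and $d\le C$ give
$y_-\le Cb/\Lambda\le b$. For pairs with $d\ge k/(NL)$, it also gives
$y_+\ge L^{-3}/\Lambda\ge L^{-4}$, so the last part of Lemma~3 applies.
For the remaining pairs we use $I_{ij}\ge-C$. Their total contribution to
$T$ is at most $Ck/L$. With Lemma~2(i), the weak kicks thus contribute at
least $\Lambda(T/g-C\delta X-Ck/L)$ to ${\cal D}$.

\emph{Kicks with $y>y_0$.} By Lemma~2(iv), pairs with
$\chi_i+\chi_j\le1/2$ cause a total loss of at most $CX/\Lambda$. Every
other pair contains a star with $\chi>1/4$, so there are at most $4kN$ of
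them. By Lemma~2(iii), each causes a loss of at most
\begin{equation*}
\frac{Cd\,(1+|\ln d|)}{N\Lambda}\le\frac{C}{N\Lambda}.
\end{equation*}

Adding these contributions gives
\begin{equation}
{\cal D}/\Lambda\ge k-U+T/g-C\delta(X+k). \label{eq:Dlow}
\end{equation}
It remains to compare $T/g$ with $U$.

\subsection{Upper bound}

With Eq.~(\ref{eq:up}) we have $Nb=k/L$, and Eq.~(\ref{eq:sums}) gives
$X\le Ck$. The triangle inequality, condition (b), and Eq.~(\ref{eq:w})
yield
\begin{equation*}
T/g\le\sum_ix_iw_i+X\max_iw_i\le\sum_ix_i\tn_i^{-\theta}+C\delta k.
\end{equation*}
Because $\nu(1-\alpha)\le b$, we also have
\begin{equation*}
\sum_ix_i\tn_i^{-\theta}-U=\sum_ix_i\tn_i^{-\theta}(1-q\alpha_i)
\le C\theta X+CNb\le Ck/L.
\end{equation*}
Hence, by Eq.~(\ref{eq:Dup}), for every subspace,
\begin{equation}
{\cal D}\le k\Lambda(1+C\delta). \label{eq:finalup}
\end{equation}

\subsection{Lower bound}

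With Eq.~(\ref{eq:low}) we have $w_i\le1$ and $Nb=L^2k$. We denote the
averages over the stars of $\alpha_i$ and $w_i$ by $\bar\alpha$ and
$\bar w$. From Eq.~(\ref{eq:sums}) and $\tn_i\ge b$,
\begin{equation}
\sum_i\alpha_i^2\le CN/L^2,\qquad \bar\alpha\le C/L,\qquad
\sum_i\alpha_ix_i\le Ck. \label{eq:alpha}
\end{equation}
The mean of the $\tn_i$ is at most $Cb$. Jensen's inequality then gives
$\bar w\ge(Cb)^{-\theta}-1\ge1-C\delta$.

Put $x_{ij}=\E\|P_{ij}\Xi_i\|\le4x_i$ and
$x'_{ij}=\E\|P_{ij}\Xi_j\|\le4x_j$. Since $0\le\alpha_i\le1$,
\begin{equation*}
\bar d_{ij}\ge|x_{ij}-x'_{ij}|\ge(\alpha_i-\alpha_j)(x_{ij}-x'_{ij}).
\end{equation*}
We multiply by $w_i/N$ and sum over $i$ and $j$. By (b), the term
$\alpha_ix_{ij}$ contributes at least $g\sum_i\alpha_ix_iw_i$. Writing
$w_i=1-(1-w_i)$ and using (b) again, the term $\alpha_jx'_{ij}$
contributes at least $[g-4(1-\bar w)]\sum_j\alpha_jx_j$. The two negative
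terms together contribute at least $-8\bar\alpha X$. Since
$U\le\sum_i\alpha_ix_i(w_i+1)$, we obtain
\begin{equation}
Z\equiv T/g-U\ge-C\delta k-CX/L. \label{eq:Z}
\end{equation}

Next we bound $X$. Stars with $\nu_i\le b$ have $w_i\ge1/2$. The other
stars have $\alpha_i^2>1/2$. By Eq.~(\ref{eq:alpha}) there are at most
$CN/L^2$ of them, and their $x_i$ add up to at most $Ck$. Condition (c)
and $\bar d_{ij}\le4(x_i+x_j)$ therefore give
\begin{equation*}
X\le\frac{C_0}{N}\sum_{i,j}\bar d_{ij}\le C\,(T+k+X/L^2).
\end{equation*}
For large $L$ this implies $X\le C(T+k)\le C[\max(Z,0)+k]$.

If $Z\ge0$, Eq.~(\ref{eq:Dlow}) now gives
${\cal D}/\Lambda\ge k+Z-C\delta(Z+k)$, in which the net coefficient of
$Z$ is positive. If $Z<0$, then $X\le Ck$, and Eq.~(\ref{eq:Z}) gives
$Z\ge-C\delta k$. In both cases, for every subspace,
\begin{equation}
{\cal D}\ge k\Lambda(1-C\delta). \label{eq:finallow}
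\end{equation}

\subsection{From volumes to individual exponents}

For fixed $N$ and cutoffs, the change in $\ln{\rm Vol}\,A(t)$ is bounded
by a constant times the sum of $t$ and the number of encounters. The
limit in Eq.~(\ref{eq:oseledets}) therefore also holds in the mean. As
$F-\ln{\rm Vol}$ is bounded, Eqs.~(\ref{eq:dynkin}), (\ref{eq:finalup}),
and (\ref{eq:finallow}) give
\begin{equation}
\sqrt{\frac{g_-L}{\ln2}}\,(1-C\delta)\le\frac{S_k}{k}\le
\sqrt{\frac{g_+L}{\ln2}}\,(1+C\delta). \label{eq:Sk}
\end{equation}

The upper bound on $\lambda_k$ follows from $\lambda_k\le S_k/k$. For the
lower bound, take $k'=\lceil L\rceil k$. Then
$\ln(N/k')=L-{\cal O}(\ln L)$, and Eq.~(\ref{eq:cut}) also holds for
$k'$. After enlarging $L_0$, we may apply Eq.~(\ref{eq:Sk}) to both $k$
and $k'$. Since $S_{k'}-S_k\le(k'-k)\lambda_k$ and the left-hand side is
positive,
\begin{equation*}
\lambda_k\ge\frac{S_{k'}}{k'}-\frac{S_k}{k'}
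\ge\sqrt{\frac{g_-L}{\ln2}}\,(1-C\delta).
\end{equation*}
These exponents are positive, so the zeros from the quotient by
${\cal Y}\times{\cal Y}$ do not affect their rank in the spectrum.
Squaring gives Eq.~(\ref{eq:main}). \eop

\section{Verification of the conditions}\label{app:models}

Condition (a) holds in all three models by construction.

\subsection{Isotropic and corrected models}

The isotropic model is the case $\epsilon=0$. For an isotropic direction
of $\vec u$,
\begin{equation*}
\E|Q_0x|=\frac{|x|}{2}\int_0^\pi\sin^2\vartheta\,{\rm d}\vartheta
=\frac\pi4|x|.
\end{equation*}
Equation~(\ref{eq:eps}) gives
$|M_i^{-1}Q-Q_0|\le2\epsilon/(1-\epsilon)\le3\epsilon$. Condition (b)
thus holds with $g_+=\pi/4+3\epsilon$ and
$g_-=(1-1/N)(\pi/4-3\epsilon)$. The factor $1-1/N$ is absorbed by the
error term in Eq.~(\ref{eq:main}).

For (c), take ${\cal Y}=\{\xi:\sum_iM_i\xi_i=0\}$, which contains all
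jumps. On this space, $(\sum_jM_j)\,\xi_i=\sum_jM_j(\xi_i-\xi_j)$. Hence
$|\xi_i|\le(2/N)\sum_j|\xi_i-\xi_j|$, and each term on the right is at
most $3\,\E|P_{ij}(\xi_i-\xi_j)|$. Thus $C_0=6$ suffices.

\subsection{Fixed-velocity model}

Let $\Pi_{ij}$ be the projection perpendicular to $\vec v_i-\vec v_j$,
with $\Pi_{ii}=0$. Then $|P_{ij}x|=|\Pi_{ij}x|\le|x|$, so that $g_+=1$. In
this subsection, constants depend on $f$.

We call a triple $(l,l',l'')$ \emph{wide} if its velocities span a
triangle of area at least $fv_0^2$. For any line, one vertex of such a
triangle lies at a distance of at least $fv_0/4$ from it. We apply this
to the line through $\vec v_i$ in the direction $x$, and use
$|\vec v_j-\vec v_i|\le2v_0$. For every star $i$ this gives
\begin{equation}
|x|\le\frac8f\sum_{j\in\{l,l',l''\}}|\Pi_{ij}x|. \label{eq:wide}
\end{equation}
Averaging over the wide triples proves (b).

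For (c), let ${\cal Y}$ be the orthogonal complement of the fields
$\xi_i=a+\sigma\vec v_i$, with $a\in\mathbb{R}^3$ and
$\sigma\in\mathbb{R}$. It contains all jumps, because these are equal and
opposite, and are perpendicular to $\vec v_i-\vec v_j$. Subtracting such
a field from $\xi$ does not change
$\ell_{ij}=|\Pi_{ij}(\xi_i-\xi_j)|$.

Given $\xi\in{\cal Y}$ and a wide triple, we choose $a$ and $\sigma$ such
that the difference $\tilde\xi$ has $\tilde\xi_l=0$ and
$|\tilde\xi_{l'}|=\ell_{ll'}$. We apply Eq.~(\ref{eq:wide}) to
$x=\tilde\xi_i$, first for $i=l''$ and then for arbitrary $i$. The result
is
\begin{equation*}
|\tilde\xi_i|\le C\,(\ell_{il}+\ell_{il'}+\ell_{il''}
+\ell_{ll'}+\ell_{ll''}+\ell_{l'l''}).
\end{equation*}
The vector $\xi$ is the orthogonal projection of $\tilde\xi$ onto
${\cal Y}$. The velocities are bounded by $v_0$ and have a variance of at
least $v_0^2/C$, so this projection obeys
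$\sum_i|\xi_i|\le C\sum_i|\tilde\xi_i|$. Summing over $i$ and averaging
over the wide triples gives
$\sum_i|\xi_i|\le(C/N)\sum_{i,j}\ell_{ij}$, which is (c).

\end{appendix}
\end{document}
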